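\documentclass[12pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=3cm,left=2.5cm,right=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\del}{\partial}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\Ha}{\mathcal{H}_\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[The exact integrability exponent]{The exact integrability exponent for Monge-Amp\`ere measures with H\"older continuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

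\begin{abstract}
Let $\varphi$ be a plurisubharmonic function and let $0<\alpha\le 1$. We show that $e^{-\alpha\varphi}$ is locally integrable for all Monge-Amp\`ere measures with $\alpha$-H\"older continuous potential if and only if $e^{-2\varphi}$ is locally Lebesgue integrable. In particular, Skoda's theorem holds for these measures under the optimal condition that the Lelong number be less than $\alpha$. We also obtain a uniform estimate for the mass of sublevel sets, which is sharp up to a power of a logarithm.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega$ be a domain in $\C^n$ and let $\varphi\not\equiv-\infty$ be a plurisubharmonic (p.s.h.) function on $\Omega$. Two numbers are commonly attached to the singularity of $\varphi$ at a point $a$. They are the \textit{Lelong number} $\nu(\varphi;a)$, which is the largest $\gamma$ such that $\varphi(z)\le\gamma\log\|z-a\|+O(1)$ near $a$, and the \textit{complex singularity exponent}
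$$c(\varphi;a):=\sup\{c>0 : e^{-2c\varphi}\text{ is Lebesgue integrable near }a\}$$
of Demailly and Koll\'ar \cite{DK}. Skoda's integrability theorem \cite{Sk} is the inequality $c(\varphi;a)\ge 1/\nu(\varphi;a)$.

We are interested in what happens when the Lebesgue measure $\lambda$ is replaced by a Monge-Amp\`ere measure $(\ddc u)^n$, where $u$ is p.s.h.\ and $\alpha$-H\"older continuous, $0<\alpha\le1$. Dinh, Nguyen and Sibony \cite{DNS} proved that some power of $e^{-\varphi}$ is locally integrable for such a measure. Ancona and Kaufmann \cite{AK} (see also \cite{Ka}) made this effective: $e^{-\varphi}$ is integrable near $a$ as soon as
$$\nu(\varphi;a)<\frac{2\alpha}{\alpha+n(2-\alpha)}.$$
They showed that this is optimal for $n=1$, and gave an example which points to the threshold $\alpha$ in every dimension. Recently Terzi and Yazici \cite{TY} introduced the \textit{$\alpha$-H\"older integrability exponent} $c_\alpha(\varphi;a)$, the supremum of the numbers $c$ such that $e^{-2c\varphi}$ is integrable near $a$ for all these measures. They obtained the bounds
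\begin{equation}\label{eq:TY}
\frac{\alpha}{\alpha+n(2-\alpha)}\,\Sigma(\varphi;a)\le c_\alpha(\varphi;a)\le\frac{n\alpha}{2\nu(\varphi;a)}.
\end{equation}
Here $\Sigma(\varphi;a)\le c(\varphi;a)$ is the invariant of Demailly and Pham \cite{DP}, defined when $(\ddc\varphi)^n$ is. They also gave a sharp lower bound for certain functions having a toric minorant with an isolated singularity.

Our first result settles the question for every $\varphi$, including the borderline case.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$, let $\varphi$ be a p.s.h.\ function on $\Omega$ and let $a\in\Omega$. The following properties are equivalent.

(i) The function $e^{-2\varphi}$ is Lebesgue integrable near $a$.

(ii) For every $\alpha$-H\"older continuous p.s.h.\ function $u$ on $\Omega$, the function $e^{-\alpha\varphi}$ is integrable near $a$ with respect to $(\ddc u)^n$.

\noindent Consequently $c_\alpha(\varphi;a)=\frac\alpha2\,c(\varphi;a)$.
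\end{theorem}

Thus the factor in front of $\Sigma$ in \eqref{eq:TY} can be replaced by $\alpha/2$, which does not depend on the dimension. Applying Skoda's theorem to $2\varphi/\alpha$ we get the optimal form of the theorem of Ancona and Kaufmann.

\begin{corollary}\label{cor:skoda}
If $u$ is an $\alpha$-H\"older continuous p.s.h.\ function on $\Omega$, then $e^{-\varphi}$ is locally integrable with respect to $(\ddc u)^n$ on the open set $\{z:\nu(\varphi;z)<\alpha\}$.
\end{corollary}

The strict inequality is needed in every dimension, as one sees from the example $u=\sum|z_j|^\alpha$, $\varphi=\alpha\log|z_1|$ of \cite{AK}.

Our second result is a quantitative form of the implication (i)$\Rightarrow$(ii). It says, roughly, that a sublevel set of volume $V$ has Monge-Amp\`ere mass at most $V^{\alpha/2}$. As in \cite{AK}, a family of p.s.h.\ functions is called \textit{compact} if it is bounded in $L^1_{loc}$.

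\begin{theorem}\label{thm:sublevel}
Let $u$ be an $\alpha$-H\"older continuous p.s.h.\ function on $\Omega$ and $\mu=(\ddc u)^n$. Let $\mathcal F$ be a compact family of p.s.h.\ functions on $\Omega$, let $U\Subset\Omega$ be open and let $K\subset U$ be compact. There is a constant $C$ such that for all $\varphi,\psi\in\mathcal F$, $t\in\R$ and $0<V\le 1/2$,
$$\lambda(U\cap\{\varphi<\psi-t\})\le V\quad\Longrightarrow\quad\mu(K\cap\{\varphi<\psi-t-1\})\le C\,V^{\alpha/2}\,|\log V|^N.$$
The exponent $N$ depends only on $n$, and $C$ depends on $u$ only through $\alpha$ and its H\"older constant.
\end{theorem}

For $n\ge2$ a logarithmic factor is necessary (Remark \ref{rmk:log}). We do not determine the best value of $N$.

The proofs in \cite{DNS,AK,TY} regularize $u$ at one scale, and we keep their integration by parts. The gain comes from using $n$ different scales, the widths of the sublevel set in $n$ directions. In Section \ref{sec:rational} we cover the sublevel sets of a rational function by a controlled number of bent polydiscs and estimate the mass of each of them. In Section \ref{sec:integration} we pass to p.s.h.\ functions by Demailly's approximation method \cite{De92}. In Section \ref{sec:converse} we build potentials which put the largest possible mass on a sequence of bent polydiscs.

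\section{Preliminary material}\label{sec:prelim}

We write $B_R$ for the ball of radius $R$ centered at $0$, $\D^n$ for the unit polydisc and $\omega=\ddc\|z\|^2$. For $r=(r_1,\dots,r_n)$ with positive entries, $\Delta(r)$ is the polydisc of polyradius $r$ centered at $0$, and $|r|:=r_1\cdots r_n$. Constants denoted by $C$ may change from line to line.

\subsection{H\"older continuous potentials}

We use the Bedford--Taylor theory \cite{BT,De} freely, in particular the Chern--Levine--Nirenberg inequality and the fact that $\mu_u:=(\ddc u)^n$ does not charge pluripolar sets when $u$ is locally bounded. Let $[u]_\alpha$ be the $\alpha$-H\"older seminorm, and let $\Ha$ be the convex set of p.s.h.\ functions on $\C^n$ with $[u]_\alpha\le1$.

\begin{lemma}\label{lemma:gluing}
Let $0\le k<n$, write $z=(z',z'')\in\C^k\times\C^{n-k}$ and let $G\subset\C^k$ be open and convex. Let $v$ be p.s.h.\ on $G\times\{\|z''\|<\rho\}$ with $[v]_\alpha\le1$ and $|v|\le\rho^\alpha$. Then there is a p.s.h.\ function $\tilde v$ on $G\times\C^{n-k}$, equal to $v$ for $\|z''\|<\rho/2$, such that $[\tilde v]_\alpha\le C$ and $|\tilde v|\le C(\rho+\|z''\|)^\alpha$, where $C=C(\alpha)$.
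\end{lemma}

\begin{proof}
Choose $p,q>0$ so that $h=p\|z''\|^\alpha-q\rho^\alpha$ equals $-\rho^\alpha$ for $\|z''\|=\rho/2$ and $\rho^\alpha$ for $\|z''\|=3\rho/4$. Take $\tilde v=\max(v,h)$ for $\|z''\|<\rho$ and $\tilde v=h$ elsewhere. To compare the values at a point of each region, cut the segment joining them where the two formulas agree.
\end{proof}

By the case $k=0$, an $\alpha$-H\"older continuous p.s.h.\ function coincides near any given point with a positive multiple of an element of $\Ha$.

For $u\in\Ha$ and $s>0$ let $u_s$ be the convolution of $u$ with a standard smoothing kernel supported in $B_s$. Then
\begin{equation}\label{eq:reg}
u_s\in\Ha,\qquad|u_s-u|\le s^\alpha,\qquad 0\le\ddc u_s\le Cs^{\alpha-2}\omega.
\end{equation}
Let $v_1,v_2$ be bounded p.s.h.\ functions and let $w$ be a compactly supported function which is smooth or a difference of bounded p.s.h.\ functions. Integration by parts gives, for $1\le k\le n$,
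\begin{equation}\label{eq:parts}
\int w\,\big[(\ddc v_1)^k-(\ddc v_2)^k\big]\wedge\omega^{n-k}=\int(v_1-v_2)\,\ddc w\wedge T\wedge\omega^{n-k},
\end{equation}
where $T=\sum_{i=0}^{k-1}(\ddc v_1)^i\wedge(\ddc v_2)^{k-1-i}$ satisfies $0\le T\le(\ddc(v_1+v_2))^{k-1}$.

\subsection{Singularities of p.s.h.\ functions}

We shall use the following known results.

\begin{theorem}\label{thm:known}
(a) (Skoda \cite{Sk}, Zeriahi \cite{Ze}) Given a compact family $\mathcal F$ and a compact set $K$, there are $C>0$ and $0<\gamma\le1$ such that $\lambda(K\cap\{\varphi<-t\})\le Ce^{-\gamma t}$ for all $\varphi\in\mathcal F$ and $t\ge0$.

(b) (Ohsawa--Takegoshi \cite{OT}) If $\varphi$ is p.s.h.\ on a ball $B$ and $z\in B$, there is a holomorphic function $g$ with $\int_B|g|^2e^{-2\varphi}d\lambda\le1$ and $|g(z)|\ge e^{\varphi(z)}/C$, where $C$ depends only on $B$.

(c) (Berndtsson \cite{Be} for $f=1$, Guan--Zhou \cite{GZ}) If $f$ is holomorphic and $|f|^2e^{-2\varphi}$ is integrable near $a$, then so is $|f|^2e^{-2p\varphi}$ for some $p>1$.

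(d) (Demailly--Koll\'ar \cite{DK}) If $K$ is compact, $c<\inf_{a\in K}c(\varphi;a)$ and $\varphi_j\to\varphi$ in $L^1_{loc}$, then $e^{-2c\varphi_j}\to e^{-2c\varphi}$ in $L^1$ of a neighborhood of $K$.
\end{theorem}

The next result is only used for the implication (ii)$\Rightarrow$(i). For $\theta\in[0,\infty)^n$ and $y\in\C^n$ put $e^{-t\theta}y=(e^{-t\theta_1}y_1,\dots,e^{-t\theta_n}y_n)$.

\begin{theorem}[Jonsson--Musta\c{t}\u{a} \cite{JM}, Xu \cite{Xu}]\label{thm:valuation}
Let $\varphi$ be p.s.h.\ on a neighborhood $U$ of $a$, with $c(\varphi;a)\le1$. There are a holomorphic map $\pi:\D^n\to U$, whose Jacobian is a monomial $y^\beta$ times a nowhere vanishing function, and a nonzero $\theta\in[0,\infty)^n$, such that
\begin{equation}\label{eq:kiselman}
\sup_{y\in\D^n}\varphi\big(\pi(e^{-t\theta}y)\big)\le-A_\theta\,t+O(1)\quad\text{for }t\ge0,\qquad\text{where }A_\theta=\sum_j\theta_j(\beta_j+1).
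\end{equation}
\end{theorem}

This is the analytic form of the existence of a quasi-monomial valuation computing the singularity exponent. The map $\pi$ is a local chart of a modification, the valuation is monomial with weights $\theta$, and $A_\theta$ is its log discrepancy. The left side of \eqref{eq:kiselman} is convex in $t$, so the inequality says that the corresponding Kiselman number of $\varphi\circ\pi$ is at least $A_\theta$. Jonsson and Musta\c{t}\u{a} construct these data in the proof of Theorem D of \cite[Section 4]{JM} under their Conjecture C, which was proved in \cite[Theorem 1.1]{Xu}.

When $c(\varphi;a)<1$ these works are not needed. Demailly's approximation gives $\tilde\varphi\ge\varphi$ with analytic singularities and $c(\tilde\varphi;a)<1$ (see \cite{DK}), and one takes $\theta=(1,0,\dots,0)$ at a general point of a suitable divisor of a log resolution of $\tilde\varphi$. This case suffices for the formula $c_\alpha=\frac\alpha2c$.

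\subsection{Schottky's theorem}

Applying Schottky's theorem twice, on discs through the origin, we obtain the following statement.

\begin{lemma}\label{lemma:schottky}
There is an absolute constant $M\ge4$ with the following property. If $f$ is holomorphic on a polydisc $\Delta(r)$, omits the values $5$ and $6$, and satisfies $|f|\le4$ at some point of $\frac12\Delta(r)$, then $|f|\le M$ on $\frac12\Delta(r)$.
\end{lemma}

\section{Sublevel sets of rational functions}\label{sec:rational}

By a \textit{chart} we mean an injective holomorphic map $\Phi:\Delta(r)\to\C^n$ with all $r_j\le1$ and $|\det d\Phi|\equiv1$. Its image has volume $\pi^n|r|^2$. We first bound the mass carried by a chart.

\begin{lemma}\label{lemma:mass}
If $\Phi:\Delta(r)\to\C^n$ is a chart with $\|d\Phi\|\le A$ and $u\in\Ha$, then
$$\mu_u\big(\Phi(\tfrac12\Delta(r))\big)\le C(n,A)\,|r|^\alpha.$$
\end{lemma}

\begin{proof}
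We may assume that $r_1\ge\dots\ge r_n$. The map $F(w)=\Phi(r_1w_1,\dots,r_nw_n)$ is defined on $\D^n$ and $F^*\omega\le A^2\sum r_j^2\,\ddc|w_j|^2$. For $0\le k\le n$ set $D_k=(1-\frac k{2n})\D^n$ and
$$m_k=\sup_{u\in\Ha}\int_{D_k}(\ddc(u\circ F))^k\wedge\omega^{n-k}.$$
It is enough to show that $m_k\le Cr_k^\alpha m_{k-1}$ for $k\ge1$.

Let $u\in\Ha$, $s=r_k$, $v_1=u\circ F$ and $v_2=u_s\circ F$. Let $e_1\ge\dots\ge e_n\ge0$ be the eigenvalues of $\ddc v_2$ with respect to $\omega$ at some point. By \eqref{eq:reg} and the min-max principle, $e_k\le Cs^{\alpha-2}r_k^2=Cr_k^\alpha$. The elementary symmetric functions of the $e_j$ satisfy $\sigma_k\le\binom nk e_1\cdots e_k\le\binom nk e_k\,\sigma_{k-1}$. Hence
$$(\ddc v_2)^k\wedge\omega^{n-k}\le Cr_k^\alpha\,(\ddc v_2)^{k-1}\wedge\omega^{n-k+1}.$$
Let $\chi$ be a cut-off function equal to $1$ on $D_k$ and supported in $D_{k-1}$. Since $|v_1-v_2|\le r_k^\alpha$, formula \eqref{eq:parts} with $w=\chi$ yields
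$$\int\chi\,(\ddc v_1)^k\wedge\omega^{n-k}\le Cr_k^\alpha\int_{D_{k-1}}(\ddc(v_1+v_2))^{k-1}\wedge\omega^{n-k+1}.$$
The last integral is at most $2^{k-1}m_{k-1}$, because $(u+u_s)/2\in\Ha$.
\end{proof}

The next proposition is in the spirit of the doubling coverings of Friedland and Yomdin \cite{FY} and of the complex cells of Binyamini and Novikov \cite{BN}. From the latter we borrow the idea of combining an induction on the dimension with hyperbolicity. We need charts with bounded differential and constant Jacobian, so we give a direct proof.

\begin{proposition}\label{prop:cover}
For $n\ge0$ and $0<\kappa\le1/2$ there is a constant $A=A(n,\kappa)$ with the following property. For every nonzero polynomial $Q$ on $\C^n$ of degree at most $D$, $D\ge1$, there is a countable family of charts $\Phi:\Delta(r)\to\C^n$ such that

(i) $\|d\Phi\|\le A$ and $Q\circ\Phi$ has no zeros;

(ii) the sets $\Phi(\kappa\Delta(r))$ cover $\D^n$ outside a countable union of algebraic hypersurfaces;

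(iii) for each integer $\ell\ge1$, at most $(2D\ell)^A$ of the charts satisfy $|r|\ge2^{-\ell}$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ one chart suffices. Let $n\ge1$ and set $\eta=\kappa/(2M)\le1/16$.

{\bf A.} Let $\mathcal Q$ consist of $1$, $z_1$ and the nonzero partial derivatives of $Q$ of all orders, including $Q$. It has $O(D^n)$ elements. At a point $x$ where none of them vanishes, put
$$\Lambda(x)=\max\{|\del_ip(x)/p(x)| : p\in\mathcal Q,\ 1\le i\le n\}.$$
Since $\mathcal Q\cup\{0\}$ is stable under differentiation, $|\del^\beta p(x)|\le\Lambda(x)^{|\beta|}|p(x)|$ for all $p\in\mathcal Q$ and all $\beta$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
|p(x+\zeta \mathbf e_i)/p(x)-1|\le e^{\Lambda(x)|\zeta|}-1,\qquad\zeta\in\C,
\end{equation}
where $(\mathbf e_i)$ is the standard basis. If moreover $x\in\D^n$, then $\Lambda(x)\ge1$ because $z_1\in\mathcal Q$, and Taylor's formula also gives
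\begin{equation}\label{eq:range}
|p(x)|\le\|p\|:=\sup_{\D^n}|p|\le e^{2n}\Lambda(x)^D|p(x)|.
\end{equation}

{\bf B.} Fix $x\in\D^n$ outside the zero sets of the elements of $\mathcal Q$. Choose $\varepsilon=2^{-m}$, with $m\ge0$ an integer, such that $1/2<\varepsilon\Lambda(x)\le1$. Choose $q\in\mathcal Q$ and $j$ with $|\del_jq(x)/q(x)|=\Lambda(x)$. Finally choose a number $c=\|q\|e^{\eta\xi/10}$, where $\xi$ is a Gaussian integer with $|\mathrm{Im}\,\xi|\le 10\pi/\eta+1$, such that $|c/q(x)-1|<\eta/4$. By \eqref{eq:range}, for given $m$ and $q$ only $O(D(m+1))$ values of $c$ occur.

Let $f(\zeta)=q(x+\zeta\mathbf e_j)/q(x)$ and $\sigma=\eta\varepsilon\Lambda(x)\in(\eta/2,\eta]$. On the circle $|\zeta|=\eta\varepsilon$ we have $|f'(0)\zeta|=\sigma$ and $|f(\zeta)-1-f'(0)\zeta|\le e^\sigma-1-\sigma\le\sigma/4$. By Rouch\'e's theorem there is a point
$$y=x+\zeta\mathbf e_j,\qquad|\zeta|<\eta\varepsilon,\qquad q(y)=c.$$
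By \eqref{eq:taylor}, $|p(y)/p(x)-1|<1/10$ for all $p\in\mathcal Q$. Therefore the rational functions
\begin{equation}\label{eq:list}
\frac{q}{\varepsilon\,\del_jq}\qquad\text{and}\qquad\frac{\varepsilon\,\del_ip}{p}\quad(p\in\mathcal Q,\ 1\le i\le n)
\end{equation}
have modulus at most $4$ at $y$. Let $F$ be an irreducible factor of $q-c$ vanishing at $y$. As $\del_jq(y)\ne0$, we have $\del_jF(y)\ne0$. We call $(m,q,j,c,F)$ the \textit{type} of $x$. Factors being taken up to scalars, there are $O(D^{n+2}(m+1))$ types with a given $m$.

{\bf C.} Fix a type which occurs. After permuting the coordinates we may assume that $j=n$. Write each function of \eqref{eq:list} as $f_1/f_2$ with $f_2\in\mathcal Q$. Let $\mathcal G$ consist of $\del_nF$ and of all the polynomials $f_2$, $f_1-5f_2$, $f_1-6f_2$. None of them vanishes at the point $y$ of step B, so none is divisible by $F$. Let $\tilde Q$ be the product of the leading coefficient of $F$ in $z_n$ and of the resultants in $z_n$ of $F$ with the elements of $\mathcal G$. It is a nonzero polynomial on $\C^{n-1}$ of degree $O(D^{n+2})$.

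Apply the induction hypothesis to $\tilde Q$ and $\kappa/2$, and let $\Psi:\Delta(r')\to\C^{n-1}$ be one of the resulting charts. Since $\tilde Q\circ\Psi$ has no zeros, the roots of $F(\Psi(w'),\cdot)$ are simple, and they are given by at most $D$ holomorphic functions $g$ on $\Delta(r')$. For each of them put $\Gamma=(\Psi,g)$. No element of $\mathcal G$ vanishes on the image of $\Gamma$. So the functions \eqref{eq:list}, composed with $\Gamma$, are holomorphic and omit $5$ and $6$.

We keep only the maps $\Gamma$ for which all these compositions have modulus at most $4$ at some point of $\frac12\Delta(r')$. By Lemma \ref{lemma:schottky}, on $\Gamma(\frac12\Delta(r'))$ we then have
$$\Lambda\le M/\varepsilon\qquad\text{and}\qquad|\del_iq/\del_nq|\le M^2\quad(1\le i\le n).$$
Differentiating the identity $q\circ\Gamma=c$ we get $\|dg\|\le\sqrt n\,M^2\|d\Psi\|$ on $\frac12\Delta(r')$. Define
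$$\Phi(w',w_n)=\Gamma(w')+w_n\mathbf e_n\quad\text{on }\Delta(r),\qquad r=\Big(\frac{r'}2,\frac{\varepsilon}{2M}\Big).$$
This is a chart, and $\|d\Phi\|$ is bounded in terms of $n$ and $\kappa$. By \eqref{eq:taylor}, $|Q\circ\Phi/Q\circ\Gamma-1|\le e^{1/2}-1<1$. This proves (i).

{\bf D.} Let $x=(x',x_n)$ be of the type under consideration, and suppose that $x'$ is not in the exceptional set attached to $\tilde Q$. Then $x'=\Psi(w')$ for some $\Psi$ and some $w'\in\frac\kappa2\Delta(r')$. The point $y$ of step B equals $\Gamma(w')$ for one of the roots $g$, and this $\Gamma$ has been kept. Since $|x_n-y_n|<\eta\varepsilon=\kappa r_n$, we have $x\in\Phi(\kappa\Delta(r))$. There are countably many types, so (ii) follows.

If $|r|\ge2^{-\ell}$, then $m\le\ell$ and $|r'|\ge2^{-\ell}$. This leaves $O(D^{n+2}\ell^2)$ types. For each of them there are at most $(CD^{n+2}\ell)^{A(n-1,\kappa/2)}$ charts $\Psi$, and for each $\Psi$ at most $D$ roots. This proves (iii).
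\end{proof}

\begin{corollary}\label{cor:rational}
There are constants $R\ge\sqrt n$ and $A$ depending only on $n$, and $C=C(n,\alpha)$, with the following property. Let $P_1,P_2$ be polynomials of degree at most $D$, $D\ge1$, and let $0<V\le1/2$. If $\lambda(B_R\cap\{|P_1|\le M|P_2|\})\le V$, then for every $u\in\Ha$
$$\mu_u(\D^n\cap\{|P_1|<|P_2|\})\le C\,(D|\log V|)^A\,V^{\alpha/2}.$$
\end{corollary}

\begin{proof}
We may assume that $S=\D^n\cap\{|P_1|<|P_2|\}$ is not empty. Then $Q=P_2(P_1-5P_2)(P_1-6P_2)$ is not zero. Apply Proposition \ref{prop:cover} to $Q$ with $\kappa=1/2$, and consider the charts for which $\Phi(\frac12\Delta(r))$ meets $S$. These sets cover $S$ up to a pluripolar set. Since $\|d\Phi\|\le A$ and $r_j\le1$, they lie in a ball $B_R$ with $R=R(n)$.

By Lemma \ref{lemma:schottky} applied to $(P_1/P_2)\circ\Phi$, they also lie in $\{|P_1|\le M|P_2|\}$. Comparing volumes we find $|r|\le C\sqrt V$. Group the charts according to the least integer $\ell\ge1$ with $|r|\ge2^{-\ell}$. Lemma \ref{lemma:mass} and (iii) give
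$$\mu_u(S)\le C\sum_{\ell\ge1,\ 2^{-\ell}\le C\sqrt V}(6D\ell)^A\,2^{-\alpha\ell}\le C\,(D|\log V|)^A\,V^{\alpha/2}.\qedhere$$
\end{proof}

\section{Integration of p.s.h.\ functions}\label{sec:integration}

In this section we prove Theorem \ref{thm:sublevel} and the first half of Theorem \ref{thm:main}. The link with Section \ref{sec:rational} is that a p.s.h.\ function is close to the normalized logarithm of a polynomial of low degree outside a very small set. Step A below is a variant of estimates in \cite{DNS,DN}, and step B follows \cite{De92}.

\begin{lemma}\label{lemma:approx}
Let $\mathcal F$ be a compact family of negative p.s.h.\ functions on $B_{4R}$. There is a constant $C$ such that for each $L\ge C$ there is an integer $m\ge L$ with the following property. For all $\varphi\in\mathcal F$ and $u\in\Ha$ there are a polynomial $P$ of degree at most $CL^2$ and a Borel set $E\subset B_R$ such that $(\lambda+\mu_u)(E)\le Ce^{-L}$ and
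$$\Big|\frac1m\log|P|-\varphi\Big|\le\frac18\quad\text{on }B_R\setminus E.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be given by Theorem \ref{thm:known}(a) for $K=\overline B_{2R}$. Put
$$t=(4n/\alpha+1)L/\gamma,\qquad\delta=e^{-t},\qquad s=e^{-2L/\alpha},\qquad m=\lceil100nt\rceil.$$
Throughout the proof $L$ is large.

{\bf A.} Let $\varphi^\delta(z)$ be the mean of $\varphi$ over the ball of center $z$ and radius $\delta$. It is p.s.h.\ and $\varphi\le\varphi^\delta\le0$. The gradients of the elements of $\mathcal F$ are bounded in $L^1_{loc}$, so $\|\varphi^\delta-\varphi\|_{L^1(B_{2R})}\le C\delta$. On $B_{2R}$ define $h=(t+1)(\|z\|^2/R^2-2)$ and
$$\phi_1=\max(\varphi^\delta,-t,h),\qquad\phi_2=\max(\varphi,-t-1,h),\qquad w=\phi_1-\phi_2.$$
Then $|\phi_i|\le Ct$, the function $w$ is supported in $\overline B_{\sqrt2R}$, and $0\le w\le\varphi^\delta-\varphi+\mathbf 1_{\{\varphi<-t\}}$. Hence $\int w\,d\lambda\le Ce^{-\gamma t}$. By \eqref{eq:reg}, \eqref{eq:parts} and the Chern--Levine--Nirenberg inequality,
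$$\int w\,d\mu_u\le\int w\,(\ddc u_s)^n+Cs^\alpha t\le Cs^{-2n}e^{-\gamma t}+Cs^\alpha t\le Ce^{-L}.$$
So $E_1=B_R\cap\{w>1/50\}$ satisfies $(\lambda+\mu_u)(E_1)\le Ce^{-L}$. On $B_R$ we have $h\le-t-1$, and therefore
\begin{equation}\label{eq:good}
\varphi>-t-1\quad\text{and}\quad\varphi^\delta\le\varphi+1/50\qquad\text{on }B_R\setminus E_1.
\end{equation}

{\bf B.} Let $(g_k)$ be an orthonormal basis of the space of holomorphic functions on $B_{4R}$ with $\|g\|^2:=\int|g|^2e^{-2m\varphi}d\lambda<\infty$. The map $G=(g_k)$ is holomorphic with values in $\ell^2$, and $\|G(z)\|=\sup_{\|g\|\le1}|g(z)|$. Theorem \ref{thm:known}(b) gives $\log\|G\|\ge m\varphi-C$. On the other hand, if $\|g\|\le1$ and $z\in B_R$, the submean inequality for $\log|g|^2$ and the concavity of the logarithm give
$$\log|g(z)|^2\le2m\varphi^\delta(z)-\log\lambda(B_\delta)\le2m\varphi^\delta(z)+2nt+C.$$
Together with \eqref{eq:good} this shows that
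$$\big|\log\|G\|-m\varphi\big|\le m/25\quad\text{and}\quad\|G\|\ge e^{-m(t+2)}\qquad\text{on }B_R\setminus E_1.$$
Since $\varphi\le0$, we have $\|G\|\le C$ on $B_{3R}$. So the Taylor polynomial $G_D$ of $G$ of degree $D$ satisfies $\|G-G_D\|\le C3^{-D}$ on $B_R$. With $D=\lceil m(t+3)\rceil\le CL^2$ we get $\|G-G_D\|\le\|G\|/2$ on $B_R\setminus E_1$.

{\bf C.} The values of $G_D$ lie in a finite dimensional subspace of $\ell^2$. Let $\xi$ be a standard complex Gaussian vector in this subspace and let $P=\langle G_D,\xi\rangle$. For each $z\in B_R\setminus E_1$ the random variable $|P(z)|^2/\|G_D(z)\|^2$ is exponential with mean $1$. Hence the inequality
$$\big|\log|P(z)|-\log\|G_D(z)\|\big|>m/25$$
has probability at most $2e^{-2m/25}\le2e^{-L}$. By Fubini's theorem we can fix $\xi$ so that the set $E_2\subset B_R\setminus E_1$ where it holds satisfies $(\lambda+\mu_u)(E_2)\le Ce^{-L}$. Outside $E=E_1\cup E_2$ we have $\big|\log|P|-m\varphi\big|\le2m/25+\log2\le m/8$.
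\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sublevel}]
Let $R$ be as in Corollary \ref{cor:rational}. Cover $K$ by finitely many small polydiscs, rescale and use Lemma \ref{lemma:gluing}. We are reduced to the case where $K$ is replaced by $\D^n$, $U\supset B_R$, $\Omega\supset\overline B_{4R}$ and $u\in\Ha$. After subtracting a common constant, the elements of $\mathcal F$ are negative on $B_{4R}$. As $\mu(\D^n)\le C$, we may assume that $L=|\log V|$ is large.

Apply Lemma \ref{lemma:approx} to $\varphi$ and $\psi$, and multiply the second polynomial by $e^{-m(t+1/2)}$. We get polynomials $P_1,P_2$ of degree at most $CL^2$ and a set $E$ with $(\lambda+\mu)(E)\le CV$ such that on $B_R\setminus E$
$$\Big|\frac1m\log\frac{|P_1|}{|P_2|}-\Big(\varphi-\psi+t+\frac12\Big)\Big|\le\frac14.$$
Since $\log M<m/4$, the following implications hold on this set:
$$\varphi<\psi-t-1\ \Longrightarrow\ |P_1|<|P_2|,\qquad\qquad|P_1|\le M|P_2|\ \Longrightarrow\ \varphi<\psi-t.$$
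The second one gives $\lambda(B_R\cap\{|P_1|\le M|P_2|\})\le CV$. The first one and Corollary \ref{cor:rational} then give
$$\mu(\D^n\cap\{\varphi<\psi-t-1\})\le CL^{3A}V^{\alpha/2}+CV.\qedhere$$
\end{proof}

The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:main} is the case $f=1$ of the following statement about multiplier ideals.

\begin{corollary}\label{cor:multiplier}
Let $\varphi$, $f$, $u$ be respectively p.s.h., holomorphic and $\alpha$-H\"older continuous p.s.h.\ near $a$. If $|f|^2e^{-2\varphi}$ is Lebesgue integrable near $a$, then $|f|^\alpha e^{-\alpha\varphi}$ is integrable near $a$ with respect to $\mu_u$.
\end{corollary}

\begin{proof}
Assume $f\not\equiv0$ and put $\psi=\log|f|$. By Theorem \ref{thm:known}(c), and because $f$ is locally bounded, $e^{2p(\psi-\varphi)}$ is integrable on a neighborhood $U$ of $a$ for some $p>1$. Thus $\lambda(U\cap\{\varphi<\psi-j\})\le Ce^{-2pj}$ for $j\ge1$. If $K\subset U$ is a compact neighborhood of $a$, Theorem \ref{thm:sublevel} gives
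$$\int_Ke^{\alpha(\psi-\varphi)}d\mu_u\le C+\sum_{j\ge1}e^{\alpha(j+2)}\mu_u(K\cap\{\varphi<\psi-j-1\})\le C+C\sum_{j\ge1}j^Ne^{-\alpha(p-1)j},$$
and the last series converges.
\end{proof}

We also get the theorem of Dinh, Nguyen and Sibony with its best exponent.

\begin{corollary}
Let $\mathcal F$ be a compact family of p.s.h.\ functions on $\Omega$ which is closed in $L^1_{loc}$. Suppose that $e^{-2\varphi}\in L^1_{loc}(\Omega)$ for each $\varphi\in\mathcal F$. Then for every compact set $K\subset\Omega$ the integrals $\int_Ke^{-\alpha\varphi}d\mu_u$ are bounded uniformly for $\varphi\in\mathcal F$ and $u$ p.s.h.\ on $\Omega$ with $[u]_\alpha\le1$.
\end{corollary}

\begin{proof}
Take $K\subset U\Subset\Omega$. By Theorem \ref{thm:known}(c), (d) and compactness, there is $p>1$ such that $\int_Ue^{-2p\varphi}d\lambda$ is bounded on $\mathcal F$. The previous computation, with $\psi=0$, is then uniform.
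\end{proof}

\begin{remark}\label{rmk:log}
Let $u=\sum|z_j|^\alpha$ and $\varphi=\log|z_1\cdots z_n|$. As $t\to+\infty$, the set $\D^n\cap\{\varphi<-t\}$ has volume of order $t^{n-1}e^{-2t}$ and $\mu_u$-mass of order $t^{n-1}e^{-\alpha t}$. So the exponent $\alpha/2$ in Theorem \ref{thm:sublevel} is optimal, and necessarily $N\ge(n-1)(1-\alpha/2)$.
\end{remark}

\section{Non-integrability of p.s.h.\ functions}\label{sec:converse}

We now prove the implication (ii)$\Rightarrow$(i) of Theorem \ref{thm:main}. In this section the objects depend on a large parameter $t$. The word \textit{fixed} means independent of $t$, and the signs $\lesssim$, $\gtrsim$, $\asymp$ involve fixed constants. Singular values are listed in decreasing order. Recall that the product of the first $j$ singular values of a matrix is comparable to the largest modulus of its minors of order $j$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
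Suppose that $e^{-2\varphi}$ is not integrable near $a$, so that $c(\varphi;a)\le1$.

{\bf A.} It is enough to find, in any neighborhood $U$ of $a$, a point $x$ and an $\alpha$-H\"older continuous p.s.h.\ function $u$ near $x$ such that $e^{-\alpha\varphi}$ is not $\mu_u$-integrable in any neighborhood of $x$. Indeed, by Lemma \ref{lemma:gluing} we then obtain points $x_i\to a$ and corresponding functions $u_i\in\Ha$ with $u_i(0)=0$. The function $\sum_{i\ge1}2^{-i}u_i$ belongs to $\Ha$ and its Monge-Amp\`ere measure dominates $2^{-in}\mu_{u_i}$ for each $i$. So (ii) fails.

{\bf B.} Take $\pi$ and $\theta$ from Theorem \ref{thm:valuation} and set $\Phi_t(y)=\pi(e^{-t\theta}y)$. As $t\to\infty$, these maps converge locally uniformly to a map $\Phi_\infty$ of generic rank $d<n$. Choose a point $y^0\in\D^n$ with nonzero coordinates at which the rank is $d$. There are local coordinates $z=(z',z'')\in\C^d\times\C^{n-d}$, centered at $x=\Phi_\infty(y^0)$, such that near $y^0$ the component $\Phi'_\infty$ is a submersion and $\Phi''_\infty=0$. We work in these coordinates.

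Each component of $\Phi''_t$ and each minor of $d\Phi_t$ is the product of a real power of $e^{-t}$ by $f(e^{-t\theta}y)$, where $f$ is a fixed holomorphic function near $\lim e^{-t\theta}y^0$. Expand $f$ in the variables of positive weight. If $f\not\equiv0$, we see that this product equals $e^{-\tau t}(f_0(y)+o(1))$ uniformly near $y^0$, with $\tau\in\R$ and $f_0\not\equiv0$ holomorphic. Moving $y^0$ slightly and recentering $z'$, we may assume that none of these finitely many functions $f_0$ vanishes at $y^0$.

It follows that on a fixed neighborhood of $y^0$ we have $\|\Phi_t''\|\asymp\delta_t:=e^{-\tau_0t}$ with $\tau_0>0$, and that the $j$-th singular value of $d\Phi_t$ is $\asymp r_j:=e^{-\tau_jt}$, where
$$0=\tau_1=\dots=\tau_d<\tau_{d+1}\le\dots\le\tau_n.$$
Cauchy's estimates for $\Phi''_t$ give $r_{d+1}\lesssim\delta_t$. The form of the Jacobian of $\pi$ gives $|r|\asymp e^{-A_\theta t}$. Hence, by \eqref{eq:kiselman},
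\begin{equation}\label{eq:low}
e^{-\alpha\varphi\circ\Phi_t}\gtrsim|r|^{-\alpha}.
\end{equation}

For large $t$ we can use $w'=\Phi'_t(y)$ and $n-d$ of the functions $y_j-y^0_j$ as source coordinates $w$, ranging over a fixed polydisc. This change of variables and its inverse have uniformly bounded differentials. Now $\Phi_t(w)=(w',\Phi''_t(w))$, and Lemma \ref{lemma:potential} below applies with $k=d$. It gives a fixed $\kappa>0$ such that $\Phi_t$ is injective on $\kappa\D^n$, and p.s.h.\ functions $v_t$ on $\kappa\D^d\times\C^{n-d}$ such that $[v_t]_\alpha\lesssim1$, $|v_t|\lesssim(\delta_t+\|z''\|)^\alpha$ and
\begin{equation}\label{eq:density}
(\ddc v_t)^{n-d}\wedge(\ddc\|z'\|^2)^d\gtrsim|r|^{\alpha-2}\omega^n\quad\text{on }\Phi_t(\kappa\D^n).
\end{equation}

{\bf C.} We glue infinitely many of the $v_t$ together. Fix $H>1$ with $H^{-1}<\|\Phi''_t\|/\delta_t<H$. Let $\ell(\rho)=p\log\rho+q$ be the function which agrees with $\rho^\alpha$ at $\rho=1/(2H)$ and $\rho=2H$. Then $p>0$, and by strict convexity $\ell(\rho)>\rho^\alpha$ between these two values and $\ell(\rho)<\rho^\alpha$ outside. For a fixed small $\varepsilon>0$ consider
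$$h_t=\delta_t^\alpha\,\ell(\|z''\|/\delta_t)+\varepsilon v_t\qquad\text{on }W_t=\kappa\D^d\times\{1/(4H)<\|z''\|/\delta_t<4H\}.$$
This function is p.s.h.\ and $[h_t]_\alpha\lesssim1$. It is larger than $\|z''\|^\alpha$ on $\Phi_t(\kappa\D^n)$, and smaller than $\|z''\|^\alpha$ when $\|z''\|/\delta_t$ is close to $1/(4H)$ or to $4H$. So $g_t=\max(h_t-\|z''\|^\alpha,0)$, extended by zero to $\kappa\D^d\times\C^{n-d}$, satisfies $[g_t]_\alpha\lesssim1$.

Choose $t_i\to\infty$ so that the sets $W_{t_i}$ have disjoint closures, and put
$$u=\|z'\|^2+\|z''\|^\alpha+\sup_ig_{t_i}.$$
This function is $\alpha$-H\"older continuous. It is p.s.h.\ outside $\{z''=0\}$, hence everywhere by continuity.

Fix $0<\kappa'\le\kappa$ and let $S_i=\Phi_{t_i}(\kappa'\D^n)$. These sets are disjoint, and $\lambda(S_i)\gtrsim|r|^2$, where $r=r(t_i)$. On $S_i$ we have $\ddc u\ge\ddc\|z'\|^2+\varepsilon\,\ddc v_{t_i}$. So \eqref{eq:low} and \eqref{eq:density} give
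$$\int_{S_i}e^{-\alpha\varphi}(\ddc u)^n\gtrsim|r|^{-\alpha}\,|r|^{\alpha-2}\,|r|^2=1.$$
If $\kappa'$ is small enough, a given neighborhood of $x$ contains all but finitely many $S_i$. The integral of $e^{-\alpha\varphi}$ over that neighborhood is therefore infinite. This proves that (ii) implies (i).

The formula for $c_\alpha$ follows by applying the equivalence to the functions $2c\varphi/\alpha$, $c>0$.
\end{proof}

\subsection{An auxiliary lemma}

It remains to construct the functions $v_t$. They show that the bound in Lemma \ref{lemma:mass} has the right order of magnitude.

\begin{lemma}\label{lemma:potential}
Let $\Phi$ be a holomorphic map from a fixed polydisc centered at $0\in\C^n$ to $\C^n$, and let $r_1\ge\dots\ge r_n>r_{n+1}=0$, all depending on $t$. Suppose that the $j$-th singular value of $d\Phi$ is $\asymp r_j$ everywhere, for $1\le j\le n$. Suppose also that for some $0\le k\le n$ the first $k$ components of $\Phi$ are $r_1w_1,\dots,r_kw_k$. Write $z=(z',z'')\in\C^k\times\C^{n-k}$ and
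$$b(z')=\Phi''(z_1/r_1,\dots,z_k/r_k,0).$$
Then there are a fixed $\kappa>0$ and a p.s.h.\ function $v$ on $\kappa\Delta(r_1,\dots,r_k)\times\C^{n-k}$ such that

(a) $[v]_\alpha\lesssim1$ and $|v|\lesssim(r_{k+1}+\|z''-b(z')\|)^\alpha$;

(b) $\Phi$ is injective on $\kappa\D^n$, and on $\Phi(\kappa\D^n)$ the function $v$ is smooth and
$$(\ddc v)^{n-k}\wedge(\ddc\|z'\|^2)^k\gtrsim(r_{k+1}\cdots r_n)^{\alpha-2}\omega^n.$$
\end{lemma}

\begin{proof}
We use descending induction on $k$. For $k=n$ take $v=0$. Let $k<n$, and denote by $\Phi_1,\dots,\Phi_n$ the components of $\Phi$.

{\bf A.} The minors of order $j$ of $d\Phi$ are $\lesssim r_1\cdots r_j$. Let $i\le k<l$ and $k<l'$. The minor with rows $\{1,\dots,k,l\}\setminus\{i\}$ and columns $\{1,\dots,k\}$, and the one with rows $\{1,\dots,k,l\}$ and columns $\{1,\dots,k,l'\}$, give respectively
$$|\del\Phi_l/\del w_i|\lesssim r_i\qquad\text{and}\qquad|\del\Phi_l/\del w_{l'}|\lesssim r_{k+1}.$$
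By the first bound $b$ is uniformly Lipschitz. So the shear $\Sigma(z)=(z',z''-b(z'))$ is uniformly bi-Lipschitz, and it preserves $\omega^n$ and $\ddc\|z'\|^2$. Replacing $\Phi$ by $\Sigma\circ\Phi$, we may assume that $b=0$. The second bound then gives
\begin{equation}\label{eq:thin}
\|\Phi''(w)\|\lesssim r_{k+1}\|w''\|.
\end{equation}

{\bf B.} By the min-max principle, the restriction of $d\Phi(0)$ to $\{w'=0\}$ has norm $\gtrsim r_{k+1}$. After permuting the last $n-k$ coordinates in the source and in the target, we may assume that $|\del\Phi_{k+1}/\del w_{k+1}(0)|\gtrsim r_{k+1}$. Consider the map which replaces $w_{k+1}$ by $\Phi_{k+1}(w)/r_{k+1}$ and leaves the other coordinates unchanged. It fixes $0$, it is uniformly bounded by \eqref{eq:thin}, and its Jacobian at $0$ is $\gtrsim1$ in modulus. It is therefore a change of coordinates on a neighborhood of $0$ of fixed size, with uniformly bounded differential and inverse differential. In the new source coordinates $\Phi$ satisfies the hypotheses with $k+1$ in place of $k$.

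{\bf C.} Let $\kappa_1$ and $v_1$ be given by the induction hypothesis. By \eqref{eq:thin}, the function $b$ at level $k+1$ is $\lesssim r_{k+1}$. So on $\kappa_1\Delta(r_1,\dots,r_k)\times\{\|z''\|<\kappa_1r_{k+1}\}$ the p.s.h.\ function
$$v_2=v_1+r_{k+1}^{\alpha-2}|z_{k+1}|^2$$
satisfies $[v_2]_\alpha\lesssim1$ and $|v_2|\lesssim r_{k+1}^\alpha$. Lemma \ref{lemma:gluing} provides a p.s.h.\ function $v$ which satisfies (a) and equals $v_2$ for $\|z''\|<\kappa_1r_{k+1}/2$. By \eqref{eq:thin} this region contains $\Phi(\kappa\D^n)$ for a fixed small $\kappa$. There we have
$$(\ddc v)^{n-k}\wedge(\ddc\|z'\|^2)^k\ge r_{k+1}^{\alpha-2}\,(\ddc v_1)^{n-k-1}\wedge\ddc|z_{k+1}|^2\wedge(\ddc\|z'\|^2)^k.$$
After decreasing $\kappa$, property (b) follows from the induction hypothesis.
\end{proof}

\end{document}
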